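\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage[left=3cm, right=3cm, bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title[Universality of the Image of the Hitchin Morphism]{Universality of the Image of the Hitchin Morphism for Algebraic Surfaces}
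\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D20, 14J60, 14K12}

\begin{document}

\begin{abstract}
On a smooth projective surface $X$, the image of the Hitchin morphism is the space of spectral data $\sA_X$ of Chen--Ng\^o, by a theorem of Song--Sun. We prove that this space can be arbitrarily complicated: every connected reduced projective scheme is a connected component of the projectivization of $\sA_X$, for some rank and some simply connected canonically polarized surface $X$. In particular, the image of the Hitchin morphism can have components which are not unirational, and it can have any reduced singularity type. The statement about $\sA_X$ holds in every dimension at least two. It also holds in families, so $\sA_X$ can vary in an arbitrary way when $X$ is deformed.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\CC$. Let $X$ be a smooth projective variety, and let $\sM_X$ be the stack of Higgs bundles of rank $n$ on $X$. The characteristic polynomial of the Higgs field defines the Hitchin morphism \cite{Hit,Sim94}
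\[
h_X:\sM_X\longrightarrow \sB_X=\bigoplus_{i=1}^n H^0(X,S^i\Omega_X).
\]
For a curve, its image is the whole vector space $\sB_X$. In higher dimension the components of a Higgs field commute. Chen and Ng\^o \cite{CN1,CN2} deduced that $h_X$ takes values in the \emph{space of spectral data}
\[
\sA_X={\rm Sect}(X,{\rm Chow}^n(T^*_X/X))\subseteq \sB_X,
\]
also called the spectral base, and they conjectured that $\sA_X$ is the image. For surfaces they treated the multiplicity free spectral data, and Song and Sun completed the proof.

\begin{thm}[Song--Sun \cite{SS}]\label{SS}
If $X$ is a smooth projective surface, then every point of $\sA_X$ is the spectral datum of a Higgs bundle.
\end{thm}

Most of the later work asks how far this statement extends. It holds in rank two \cite{HL}, for cyclic spectral data \cite{Sun}, and on $K$-trivial varieties \cite{PW}. He, Liu and Zhang \cite{HLZ} showed that it fails in dimension at least nine, and that it fails on surfaces if one asks for semistable Higgs bundles.

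Theorem \ref{SS} describes the image by equations, and it leaves open what kind of variety they define. The space $\sA_X$ is an affine space for ruled surfaces and for many elliptic surfaces \cite{CN2,SS,Huy}. It is a symmetric power of a vector space for abelian varieties \cite{CN2}, and a point for irreducible quotients of bounded symmetric domains of higher rank \cite{HLM}. In all the computed cases that we know, each irreducible component of $\sA_X$ is the image of an affine space, as one might expect from the case of curves.

We show that no such structure exists in general. Throughout, $\sA_X$ carries its reduced structure, and we write $\sA_X^n$ and $\sB_X^n$ when the rank matters. Scaling the Higgs field gives an action of $\Gm$, with weight $i$ on the $i$-th summand of $\sB_X$. We put
\[
\PP\sA_X=(\sA_X\setminus\{0\})/\Gm .
\]
This is a reduced projective scheme, and our main result says that its connected components are subject to no other restriction.

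\begin{thm}[Theorem \ref{main}]\label{intro-main}
Let $Z$ be a reduced projective scheme and let $d\ge 2$. There exist an integer $n$ and a simply connected smooth projective variety $X$ of dimension $d$, with $K_X$ ample, such that $Z$ is isomorphic to a union of connected components of $\PP\sA^n_X$.

In particular, every projective variety is a connected component of the projectivized image of the Hitchin morphism of a surface.
\end{thm}

Thus the image of the Hitchin morphism satisfies a global form of Murphy's law \cite{Vak} for reduced schemes. The spectral surfaces which occur are reduced and irreducible, and the Higgs bundles are stable. So the same phenomenon is seen on irreducible components of Simpson's moduli spaces (Corollary \ref{moduli}).

The space $\sA_X$ is a birational invariant of $X$ \cite{SS}. In rank one it is $H^0(X,\Omega_X)$, whose dimension is also a deformation invariant. Our second result shows that in higher rank it can vary in any manner.

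\begin{thm}[Theorem \ref{family}]
Let $\cZ\to S$ be a projective morphism to a variety, let $\xi_0\in S$ and let $d\ge2$. Over a Zariski neighborhood of $\xi_0$ there is a smooth projective family of $d$-dimensional varieties $X_\xi$ such that, for some $n$ and all $\xi$, the reduced fiber of $\cZ$ over $\xi$ is a union of connected components of $\PP\sA^n_{X_\xi}$.
\end{thm}

We now outline the proof and the plan of the paper. A spectral datum is a multivalued one-form. It may have poles along a divisor and become regular after one extracts a root of the divisor. In \S 2 we determine which roots suffice. The next theorem, proved in \S 3, then allows us to work with orbifolds of any dimension.

\begin{thm}[Theorem \ref{realize}]
Let $\cY$ be the root stack of a smooth projective variety along a simple normal crossing divisor. For all $n\geq 1$ and $d\ge2$, there is a smooth projective variety $X$ of dimension $d$ with $\sA^n_X\cong\sA^n_{\cY}$ and $\pi_1(X)\cong\pi_1(\cY)$.
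\end{thm}

In \S 4 we take an abelian variety $A$ and a sufficiently ample linear system $|L|$. A nonzero form $\alpha\in V=H^0(A,\Omega_A)$ has finitely many zeros on each smooth member of $|L|$. As the member varies, these zeros define a spectral datum $a(\alpha)$ on $|L|$, with poles along the discriminant. We prove that, for a fixed type of pole, the only deformations of $a(\alpha)$ come from moving $\alpha$ (Proposition \ref{isolated}).

The key step is in \S 5. Consider a member of $|L|$ which is twice a nodal divisor, and let $Q$ be the quadratic form on $V$ dual to the Hessian at the node. Along a general line through this member, $a(\alpha)$ grows like $|t|^{-3/4}$ if $Q(\alpha)\neq0$, and at most like $|t|^{-2/3}$ if $Q(\alpha)=0$. Hence, after blowing up this member, a cube root of the exceptional divisor makes $a(\alpha)$ regular exactly when $Q(\alpha)=0$ (Proposition \ref{quadric}). We can impose any number of such equations, and every projective variety is an intersection of quadrics. In \S 6 we carry out the construction in families.

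Several ingredients come from earlier work. The varieties of zeros in \S 4 are the spectral varieties in Simpson's construction of families of local systems from hyperplane sections \cite{Sim93}. Orbifold symmetric differentials, and the use of coprime multiplicities to kill a fundamental group, are due to Campana \cite{Cam05,Cam11}. Simply connected surfaces with nonzero spectral data of rank two go back to Bogomolov and De Oliveira \cite{BdO}. Ramified covers are used in \cite{HLZ} to remove the poles of a given spectral datum, with multiplicities divisible by the ramification indices. The slicing in \S 3 follows Godeaux--Serre \cite{Ser} and Kresch--Vistoli \cite{KV}, and Lemma \ref{tangent} is a version for cycles of the description of first-order deformations of Lagrangian submanifolds by one-forms \cite{Voi}. What is new is the use of a multiplicity that is slightly too small, which turns regularity into a prescribed nonlinear equation.

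Our method leaves the following questions open.
\begin{enumerate}
\item We do not determine the other components of $\PP\sA_X$. Can one arrange that $\PP\sA_X$ is equal to $Z$?
\item Our rank is large and depends on $Z$. What is the smallest rank in which $\sA_X$ can have a component that is not unirational?
\item We only consider reduced structures. Which nonreduced schemes occur in the scheme defined by Chen and Ng\^o?
\end{enumerate}

\section{Spectral data on orbifolds}

In this section we fix the terminology and prove three lemmas on the branches of a spectral datum.

\subsection{Branches}
Let $U$ be a smooth variety, or a smooth connected Deligne--Mumford stack with trivial generic stabilizer. To a tuple $b=(b_1,\dots,b_n)$ with $b_i\in H^0(U,S^i\Omega_U)$ we attach the polynomial
\[
f_b(y,v)=y^n-b_1(v)y^{n-1}+\dots+(-1)^nb_n(v),\qquad v\in T_U .
\]
The tuple is a \emph{spectral datum} if at every point $f_b(y,v)=\prod_{j}(y-\lambda_j(v))$ for some covectors $\lambda_1,\dots,\lambda_n$. This is the definition of \cite{CN2}, since the elementary symmetric functions embed ${\rm Chow}^n(T^*_U/U)$ as a closed subvariety of $\bigoplus_i S^iT^*_U$. It is enough to check the condition on a dense open set. We write $\sB^n_U$ for the space of all tuples and $\sA^n_U$ for the set of spectral data.

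The $\lambda_j$ are rational one-forms over a finite extension of the function field. We call them the \emph{branches} of $b$. A spectral datum is \emph{closed} if its branches are closed forms, and \emph{multiplicity free} if they are distinct. It is \emph{integral} if they are distinct and form one Galois orbit. Being multiplicity free is an open condition, since it says that the discriminant of $f_b$ is not identically zero.

For a local vector field $v$, the $\lambda_j(v)$ are roots of a monic polynomial with regular coefficients. So each Galois orbit of branches is itself a spectral datum on $U$. It follows that $b$ is integral if and only if $f_b$ is not a product $f_{b'}f_{b''}$ for spectral data $b',b''$ of smaller rank.

\subsection{Regularity along a divisor}
Let $F$ be a prime divisor on a smooth variety, and let $(t,w)$ be local coordinates at a general point of $F=\{t=0\}$. A rational symmetric differential, or a tuple of them, is \emph{$m$-regular along $F$} if it becomes holomorphic after the substitution $t=\tau^m$. This depends only on $m$ and on the valuation defined by $F$.

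By an \emph{orbifold} we mean the root stack $\cY$ \cite{Cad} attached to a smooth projective variety $Y$ of positive dimension, a simple normal crossing divisor $E=\sum E_i$, and integers $m_i\ge1$. It is a smooth proper Deligne--Mumford stack, with charts $t_i=\tau_i^{m_i}$. Put $U=Y\setminus E$. By Hartogs' theorem,
\[
\sB^n_{\cY}=\{b\in\sB^n_U \mid b \text{ is $m_i$-regular along $E_i$ for all } i\}.
\]
The group $\pi_1(\cY)$ is the quotient of $\pi_1(U)$ by the $m_i$-th powers of the meridians of the $E_i$.

\begin{lem}\label{closed}
Every spectral datum on an orbifold $\cY$ is closed.
\end{lem}

\begin{proof}
A Kawamata cover of $Y$ \cite[Theorem 17]{Kaw} maps onto $\cY$. By enlarging its function field and resolving, we obtain a smooth projective variety $Y'$, generically finite over $\cY$, on which the branches are rational sections of the pullback of $\Omega_{\cY}$. Their coefficients in a local frame are integral over $\cO_{Y'}$, hence regular. So the branches are holomorphic one-forms on $Y'$, and such forms are closed.
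\end{proof}

\begin{lem}\label{criterion}
Let $U$ be a dense open subset of a smooth variety $Y$, and let $\Sigma\to U$ be a finite cover of degree $n$ with $\Sigma$ irreducible. Let $b$ be a spectral datum on $U$ whose branches are the conjugates of $z^*\alpha$, where $z:\Sigma\to A$ is a morphism to an abelian variety and $\alpha\in H^0(A,\Omega_A)$. Let $F\subset Y$ be a prime divisor, and let $\gamma(t)$ be a holomorphic arc meeting $F$ transversally at a general point $\gamma(0)$. Then $b$ is $m$-regular along $F$ if and only if
\begin{equation}\label{growth}
\lambda(\gamma'(t))=O(|t|^{\frac1m-1})\qquad\text{for every branch }\lambda .
\end{equation}
This always holds when $m\ge n$.
\end{lem}

\begin{proof}
Over a general point of $F$, the normalization of $Y$ in $\CC(\Sigma)$ is a disjoint union of charts $t=u^e$ with $e\le n$. The map $z$ extends to these charts, because a rational map from a normal variety to a projective one is defined in codimension one. Hence each branch has the form
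\[
\lambda=d\zeta,\qquad \zeta=\sum_{j\ge0}\zeta_j(w)\,t^{j/e}.
\]
The coefficients of a monic polynomial are bounded if and only if its roots are. So $b$ is $m$-regular if and only if all branches have bounded coefficients in the coordinates $(\tau,w)$, where $t=\tau^m$. The derivatives $\partial_w\zeta$ are always bounded. The derivative $\partial_\tau\zeta$ is bounded if and only if
\[
\zeta_j=0\quad\text{whenever}\quad 0<j/e<1/m .
\]
This condition is empty for $m\geq n$. It is equivalent to \eqref{growth}, because the smallest exponent of $\zeta$ in the interval $(0,1)$, if there is one, is unchanged by restriction to $\gamma$ when $\gamma(0)$ is general.
\end{proof}

\subsection{First-order deformations}\label{first-order}
Let $U$ be a smooth variety, and fix a finite dimensional subspace of $\sB^n_U$. Let $\mathscr{S}$ be its locally closed subset of multiplicity free spectral data, with the reduced structure. Over the open subset of $\mathscr{S}\times U$ where the $n$ covectors are distinct, they form a finite \'etale cover. This cover carries a tautological one-form $\lambda$ relative to $\mathscr{S}$. The locus where $d\lambda\ne0$ is open, and so is its image in $\mathscr{S}$. Therefore the closed multiplicity free spectral data form a closed subset $\sL\subseteq\mathscr{S}$, which we also give the reduced structure.

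Let $\dot b$ be a Zariski tangent vector of $\sL$ at $b$. Over $\sL$ the identities $f_b=\prod_j(y-\lambda_j)$ and $d\lambda_j=0$ hold, so we may differentiate them along $\dot b$. For each branch $\lambda$ of $b$ we get a closed one-form $\dot\lambda$ such that
\begin{equation}\label{variation}
\partial_yf_b(\lambda(v),v)\cdot\dot\lambda(v)=-\dot f(\lambda(v),v),
\qquad \dot f(y,v):=\sum_i(-1)^i\,\dot b_i(v)\,y^{n-i}.
\end{equation}
The forms $\dot\lambda$ depend linearly on $\dot b$, and they determine $\dot b$.

\begin{lem}\label{tangent}
Suppose that $b\in\sL$ is the cycle of a smooth subvariety $\Sigma\subset T^*_U$ which is finite over $U$. Then $\dot\lambda$ is a regular one-form on $\Sigma$.
\end{lem}

\begin{proof}
By \eqref{variation}, $\dot\lambda$ is a rational form on $\Sigma$. Let $p$ be a general point of a prime divisor of $\Sigma$. In suitable analytic coordinates at $p$, the projection to $U$ is $(u,w)\mapsto(x,w)=(u^e,w)$ with $e\geq 1$. Let $v$ be a general constant vector field in the coordinates $(x,w)$. Since $\Sigma$ is embedded in $T^*_U$, the function $\lambda(v)$ separates $p$ from the other points of its fiber, and $\partial_u\lambda(v)\ne0$ at $p$ if $e>1$. Hence $\partial_yf_b(\lambda(v),v)$ is a unit times $u^{e-1}$. Applying \eqref{variation} to a basis of such vector fields, we get
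\[
\dot\lambda=u^{1-e}\Big(c_0\,dx+\sum_i c_i\,dw_i\Big)=e\,c_0\,du+\sum_i u^{1-e}c_i\,dw_i
\]
with $c_0$ and the $c_i$ holomorphic. As $\dot\lambda$ is closed, $\partial_u(u^{1-e}c_i)=e\,\partial_{w_i}c_0$ is holomorphic. So $u^{1-e}c_i$ has no pole.
\end{proof}

\section{From orbifolds to surfaces}

In this section we show that the space of spectral data of an orbifold, in a fixed rank, is also that of a smooth projective variety of any dimension $d\geq2$. We first check that being a spectral datum can be tested on pairs of tangent vectors.

\begin{lem}\label{planes}
Let $T$ be a vector space, and let $f(y,v)$ be a homogeneous polynomial of degree $k$ on $\CC\oplus T$ containing the term $y^k$. If $f(y,x_1v_1+x_2v_2)$ is a product of linear forms in $(y,x_1,x_2)$ for all $v_1,v_2\in T$, then $f$ is a product of linear forms.
\end{lem}

\begin{proof}
On a small ball around a general point of $T$, the distinct roots $y_j(v)$ are holomorphic functions with constant multiplicities. By hypothesis each $y_j$ is affine on every line, so it is affine. It is also homogeneous of degree one, so it is linear.
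\end{proof}

Let $\cY$ be an orbifold and $U=Y\setminus E$. For each $k\le n$, fix finitely many equations for ${\rm Chow}^k(\CC^2)$ in $\bigoplus_{i=1}^kS^i\CC^2$. Given $b\in\sB^k_U$, we evaluate these equations on the coefficients of $f_b(y,x_1v_1+x_2v_2)$. This gives regular functions of $(v_1,v_2)\in T_U\times_UT_U$, which we call the \emph{test functions} of $b$. By Lemma \ref{planes}, $b$ is a spectral datum if and only if its test functions vanish. They are polynomial in $b$, so they span a finite dimensional space when $b$ ranges over a finite dimensional space.

\begin{thm}\label{realize}
Let $\cY$ be an orbifold, $n\ge1$ and $d\ge2$. There are a smooth projective variety $X$ of dimension $d$, with $K_X$ ample, and a morphism $\varphi:X\to\cY$ such that
\begin{enumerate}
\item[(i)] for all $k\le n$, the map $\varphi^*:\sB^k_{\cY}\to\sB^k_X$ is an isomorphism, and it maps $\sA^k_{\cY}$ onto $\sA^k_X$;
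\item[(ii)] the map $\varphi^*$ takes integral spectral data of rank $n$ to integral ones;
\item[(iii)] $\pi_1(X)\cong\pi_1(\cY)$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a finite dimensional space $\cP$ of regular functions on $T_U\times_UT_U$ which contains the test functions of all $b\in\sB^k_{\cY}$, $k\le n$. We consider smooth connected proper Deligne--Mumford stacks $\cW$, with projective coarse space $W$ and a representable morphism to $\cY$, which have the following properties.
\begin{enumerate}
\item[(a)] The locus with nontrivial stabilizer is empty or has codimension greater than $d$. We denote its complement by $W^\circ$.
\item[(b)] The map $H^0(\cY,S^k\Omega_{\cY})\to H^0(\cW,S^k\Omega_{\cW})$ is bijective for $0\le k\le n$.
\item[(c)] No nonzero element of $\cP$ vanishes on the images of all pairs of tangent vectors of $\cW$ at points over $U$.
\item[(d)] $\pi_1(W^\circ)\cong\pi_1(\cY)$.
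\end{enumerate}

\emph{Step 1. There is such a stack of dimension greater than $d$.}
Let $\mathcal{M}_i$ be the tautological $m_i$-th root of $\cO(E_i)$ on $\cY$, and let $\cW$ be the projectivization of
\[
\Big(\cO_{\cY}\oplus\bigoplus_i\mathcal{M}_i\Big)^{\oplus(d+1)}.
\]
A power of $\cO_{\cW}(1)$ descends to a line bundle on $W$ which is ample over $Y$, so $W$ is projective. A nontrivial element of a stabilizer of $\cY$ does not act by a scalar on $\cO\oplus\bigoplus\mathcal{M}_i$. So its fixed locus in the fiber of $\cW$ has codimension at least $d+1$, which gives (a). The bundle $S^k\Omega_{\cW}$ has a filtration with quotients $S^{k-j}\Omega_{\cY}\otimes S^j\Omega_{\cW/\cY}$, and a projective space has no symmetric differentials of positive degree. This gives (b). Property (c) holds because $\cW\to\cY$ is smooth and surjective. Finally $\pi_1(W^\circ)=\pi_1(\cW)=\pi_1(\cY)$, by (a) and because the fibers are simply connected.

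\emph{Step 2. If $\dim\cW>d$, we can lower the dimension by one.}
Note that $\dim\cW\ge3$. Let $H$ be very ample on $W$, let $l\gg0$, and let $\cW'\subset\cW$ be the preimage of a general member of $|lH|$. By Bertini's theorem $\cW'$ is smooth, and it satisfies (a). It is connected and satisfies (d), by the Lefschetz theorem for general hyperplane sections of the smooth quasi-projective variety $W^\circ$ \cite[Part II, \S 5.1]{GM}.

Let $\cF$ be a vector bundle on $\cW$. Its direct image on $W$ is locally the module of invariants of a finite group in a free module over a regular ring. So it has depth $\dim\cW\geq 3$ at every closed point. By \cite[XII, Corollaire 1.4]{SGA2}, $H^i(\cW,\cF(-lH))=0$ for $i\le2$ and all large $l$. Using this for $l$ and $2l$, we get
\[
H^0(\cW,\cF)\cong H^0(\cW',\cF|_{\cW'}),\qquad H^i(\cW',\cF(-lH)|_{\cW'})=0\quad(i=0,1).
\]
We apply this to $\cF=S^k\Omega_{\cW}$ for $0\le k\le n$. Then (b) for $\cW'$ follows from the exact sequence
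\[
0\to S^{k-1}\Omega_{\cW}(-lH)|_{\cW'}\to S^k\Omega_{\cW}|_{\cW'}\to S^k\Omega_{\cW'}\to0 .
\]

Since $\cP$ is finite dimensional, (c) is witnessed by finitely many pairs of tangent vectors of $\cW$, which we may take at distinct points. As $\dim\cW\ge3$, for large $l$ some member of $|lH|$ passes through these points, is smooth there, and is tangent to the given vectors. Every nearby member is tangent to nearby pairs of vectors, and these still witness (c). So (c) holds on a nonempty Euclidean open subset of $|lH|$, and we choose our general member in this subset.

\emph{Step 3. Conclusion.}
We repeat Step 2 until the dimension is $d$. By (a), the result is a smooth projective variety $X$. In the last step $K_X=(K_{\cW}+lH)|_X$, and a multiple of $K_{\cW}$ descends to $W$. So $K_X$ is ample for large $l$.

Statement (iii) is (d), and $\varphi^*$ is an isomorphism by (b). The pullback of a spectral datum is a spectral datum. Conversely, if $\varphi^*b$ is a spectral datum, then the test functions of $b$ vanish on all pairs of vectors tangent to $X$. By (c) they vanish identically. This proves (i). If $f_{\varphi^*b}$ is a product of the polynomials of two spectral data of smaller rank, then both come from $\cY$ by (i), and $f_b$ factors in the same way. This proves (ii).
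\end{proof}

\section{Spectral data from abelian varieties}

In this section we construct a family of spectral data parametrized by a punctured vector space, and we prove that it has no further deformations.

\subsection{The construction}
Let $A$ be an abelian variety of dimension $g\ge2$. We identify every cotangent space of $A$ with $V=H^0(A,\Omega_A)$, and we write $\PP(V)$ for the space of lines in $V$. Let $M$ be a very ample line bundle on $A$ such that
\begin{equation}\label{jets}
H^0(A,M)\longrightarrow\bigoplus_{i=1}^3M/\mathfrak{m}_{z_i}^3M
\quad\text{is surjective for all distinct } z_1,z_2,z_3\in A .
\end{equation}
Any high power of an ample line bundle will do. Then $L=M^2$ also satisfies \eqref{jets}. Put
\[
\PP=|L|,\qquad N=\dim\PP,\qquad n=(L^g)>2 .
\]
If a section $s$ has a node at a point, its Hessian there is a nondegenerate element $q_s\in S^2V$, defined up to a scalar. We denote by $Q_s(\alpha)=\langle \alpha,q_s^{-1}\alpha\rangle$ the dual quadratic form on $V$.

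Let $D\subset\PP$ be the set of singular divisors, and let $U=\PP\setminus D$. The set $D$ is the image of
\[
R=\{([s],z)\in\PP\times A\mid s(z)=0,\ ds(z)=0\},
\]
which is a projective bundle over $A$ of total dimension $N-1$. By \eqref{jets}, the divisors with two singular points, or with a degenerate one, form a set of dimension at most $N-2$. So $D$ is an irreducible hypersurface, and its general member has one node and no other singularity.

For $\alpha\in V\setminus\{0\}$ we define
\[
\Sigma_\alpha=\{([s],z)\in\PP\times A\mid s(z)=0,\ ds(z)=\mu\,\alpha\ \text{ for some }\mu\in L_z\},
\]
with projections $\pi:\Sigma_\alpha\to\PP$ and $z:\Sigma_\alpha\to A$. It is a projective bundle over $A$ of total dimension $N$. In particular,
\begin{equation}\label{forms}
H^0(\Sigma_\alpha,\Omega_{\Sigma_\alpha})=V .
\end{equation}
It contains $R$ as the divisor $\mu=0$. For $[s]\in U$, the fiber $\pi^{-1}([s])$ is the fiber over $[\alpha]$ of the Gauss map $\{s=0\}\to\PP(V)$. This map pulls $\cO(1)$ back to $L$, so it is finite of degree $n$. Hence $\pi$ is finite of degree $n$ over $U$.

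To a point of $\Sigma_\alpha\setminus R$ we attach the covector $\lambda\in T^*_{[s]}\PP$ given by
\begin{equation}\label{covector}
\lambda(\dot s)=-\frac{\dot s(z)}{\mu},\qquad \dot s\in H^0(A,L)/\CC s .
\end{equation}
Differentiating $s(z)=0$ gives $\dot s(z)+\mu\,\alpha(\dot z)=0$. So $\lambda$, as a one-form on $\Sigma_\alpha$, equals $z^*\alpha$. The kernel of $\lambda$ is the hyperplane of sections vanishing at $z$. Since $L$ is very ample, it follows that \eqref{covector} embeds $\Sigma_\alpha\setminus R$ in $T^*_{\PP}$.

Let $a(\alpha)\in\sA^n_U$ be the spectral datum defined by the smooth subvariety $\pi^{-1}(U)\subset T^*_U$. Its branches are the conjugates of $z^*\alpha$, so it is closed and integral. As $\alpha$ varies, the varieties $\pi^{-1}(U)$ form a smooth variety which is finite, hence flat, over $U\times(V\setminus\{0\})$. So $a(\alpha)$ depends algebraically on $\alpha$. By \eqref{covector}, the map $a$ is $\Gm$-equivariant. It is also injective: a single covector $\lambda$ over a point $[s]\in U$ determines $z$, then $\mu$, and then $\alpha=ds(z)/\mu$.

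\begin{lem}\label{alongD}
Fix $\alpha\neq0$, and let $[s_0]$ be a general point of $D$. Let $\Delta\to\PP$ be a small chart $t=\tau^2$ at $[s_0]$, where $t$ is a local equation of $D$.
\begin{enumerate}
\item[(i)] Over a neighborhood of $[s_0]$, the variety $\Sigma_\alpha$ is the disjoint union of a copy of $\Delta$ and $n-2$ unramified sheets.
\item[(ii)] On $\Delta$, the branches of $a(\alpha)$ are holomorphic one-forms with pairwise distinct values. In particular, $a(\alpha)$ is $2$-regular along $D$.
\item[(iii)] Every irreducible component of $\pi^{-1}(D)$ meets $\pi^{-1}([s_0])$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z_0$ be the node of $s_0$. By \eqref{jets}, we may assume that $Q_{s_0}(\alpha)\ne0$. We use flat coordinates and a trivialization of $L$ near $z_0$, and an affine chart of $\PP$. For $s$ near $s_0$ and $\mu$ small, the equation $ds(z)=\mu\alpha$ has a unique solution $z(s,\mu)$ near $z_0$. The function $t=-s(z(s,0))$ is a local equation of $D$, with $dt(\dot s)=-\dot s(z_0)$ at $s_0$. We have
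\[
z(s,\mu)=z(s,0)+\mu\,q_s^{-1}\alpha+O(\mu^2),\qquad
s(z(s,\mu))=-t+\tfrac12Q_s(\alpha)\mu^2+O(\mu^3),
\]
where $q_s$ is the Hessian at $z(s,0)$. So near $([s_0],z_0)$ the variety $\Sigma_\alpha$ is given by $t=\mu^2\cdot(\text{unit})$, and it is isomorphic to $\Delta$ with $\tau=\mu\cdot(\text{unit})$. This gives two holomorphic branches on $\Delta$, exchanged by $\tau\mapsto-\tau$. Since $z^*\alpha(\partial_\mu)=Q_{s_0}(\alpha)\neq0$, their $d\tau$-coefficients at the origin are nonzero and opposite.

Now let $I$ be the variety of triples $([s],z',z)$ with $z'\ne z$, $([s],z')\in R$ and $([s],z)\in\Sigma_\alpha$. By \eqref{jets} it is a projective bundle over the complement of the diagonal in $A\times A$. So it is irreducible, of dimension $2g+N-(g+1)-g=N-1$. The map $\pi$ is \'etale at $([s],z)$ if $\mu\ne0$ and the Hessian of $s$ at $z$ is nondegenerate on $\ker\alpha$. By \eqref{jets} this holds on a dense open subset of $I$. The complement has dimension at most $N-2$, so it does not dominate $D$. Hence $\pi$ is \'etale at the remaining points $z_1,\dots,z_{n-2}$ of the fiber over $[s_0]$. This proves (i).

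The branches at these points are pulled back from $\PP$, so their $d\tau$-coefficients vanish at the origin of $\Delta$. On $T_{[s_0]}D=\{\dot s\mid\dot s(z_0)=0\}$ they are nonzero multiples of the evaluations at the $z_i$. These are pairwise nonproportional by \eqref{jets}, which proves (ii).

Finally, $\pi^{-1}(D)$ is the union of $R$ and the closure of the image of $I$. Both sets are irreducible, and both meet $\pi^{-1}([s_0])$ because $n>2$. This proves (iii).
\end{proof}

\subsection{Deformations}
Let $\sB_D\subset\sB^n_U$ be the space of tuples which are $2$-regular along $D$. Their pole orders are bounded, so $\sB_D$ is finite dimensional. Let $\sL\subset\sB_D$ be the variety of closed multiplicity free spectral data, as in \S\ref{first-order}. By Lemma \ref{alongD}, $a$ takes values in $\sL$.

\begin{prop}\label{isolated}
The morphism $a:V\setminus\{0\}\to\sL$ is an open immersion, and its image is closed in $\sB_D\setminus\{0\}$.
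\end{prop}

\begin{proof}
Let $\dot b$ be a tangent vector of $\sL$ at $a(\alpha)$, and let $\dot\lambda$ be the associated rational one-form on $\Sigma_\alpha$. By Lemma \ref{tangent} it is regular on $\pi^{-1}(U)$.

On the chart $\Delta$ of Lemma \ref{alongD}, the tuple $\dot b$ is holomorphic and the branches have distinct values. So \eqref{variation} shows that every branch of $\dot\lambda$ is holomorphic on $\Delta$. Each sheet of $\Sigma_\alpha$ is either $\Delta$ or its quotient by $\tau\mapsto-\tau$, and an invariant holomorphic one-form on $\Delta$ is holomorphic on the quotient. By Lemma \ref{alongD}(iii), $\dot\lambda$ has no pole along any component of $\pi^{-1}(D)$. Thus it is regular on $\Sigma_\alpha$, and \eqref{forms} gives
\[
\dim T_{a(\alpha)}\sL\le g .
\]
Since $a$ is injective, $\sL$ has dimension at least $g$ at $a(\alpha)$. So $\sL$ is smooth of dimension $g$ along the image of $a$. An injective morphism between smooth complex varieties of the same dimension is an open immersion.

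The map $a$ is equivariant and does not take the value $0$. It therefore induces a morphism from $\PP(V)$ to the weighted projective space of $\sB_D$. The image of this morphism is closed, and its preimage in $\sB_D\setminus\{0\}$ is $a(V\setminus\{0\})$.
\end{proof}

\section{The image of the Hitchin morphism for surfaces}

We keep the notation of \S 4. We first show how to impose one quadratic equation on $\alpha$, and then prove the main theorem.

\subsection{One quadratic equation}
Let $0\in A$ be the origin, and fix a basis of the fiber $M_0$. By \eqref{jets}, the Hessian at $0$ is a surjective linear map
\begin{equation}\label{hessian}
H^0(A,M\otimes\mathfrak{m}_0^2)\longrightarrow S^2V,\qquad\sigma\longmapsto q_\sigma .
\end{equation}
Also by \eqref{jets}, being singular at a given second point imposes $g+1$ independent conditions on $\sigma$. So there is a dense open subset $\cN\subset H^0(A,M\otimes\mathfrak{m}_0^2)$ consisting of sections with a node at $0$ and no other singularity. For $\sigma\in\cN$, let $F_\sigma$ be the exceptional divisor of the blow-up of $\PP$ at the point $[\sigma^2]\in D$.

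\begin{prop}\label{quadric}
Let $\sigma\in\cN$ and $\alpha\in V\setminus\{0\}$. Then $a(\alpha)$ is $3$-regular along $F_\sigma$ if and only if $Q_\sigma(\alpha)=0$.
\end{prop}

\begin{proof}
Choose a general $G\in H^0(A,L)$. Then $G(0)\ne0$, and the divisor of $G$ is smooth and transversal to that of $\sigma$. The line
\[
s_t=\sigma^2-tG
\]
lies in $U$ for small $t\neq0$, and its strict transform meets $F_\sigma$ transversally at a general point. Along this line, a branch of $a(\alpha)$ is given by a Puiseux arc $z=z(t)$ in $A$ with
\begin{equation}\label{arc}
\sigma^2=tG,\qquad 2\sigma\,d\sigma-t\,dG=\mu\,\alpha\qquad\text{at }z(t),
\end{equation}
where $\mu\neq0$. By \eqref{covector} we have $\lambda(\partial_t)=G/\mu$. By Lemma \ref{criterion}, $a(\alpha)$ is $3$-regular along $F_\sigma$ if and only if $G/\mu=O(|t|^{-2/3})$ for all such arcs. The limit point $z_*$ of an arc lies on $\{\sigma=0\}$, and we distinguish two cases.

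\emph{Case 1: $z_*\ne0$.} We can trivialize $M$ near $z_*$ so that some holomorphic vector field $\eta$ satisfies $\eta\sigma=1$ and $\eta G=0$. Indeed, if $G(z_*)\ne0$ we choose the trivialization with $G=1$. If $G(z_*)=0$, then $\sigma$ and $G$ are part of a coordinate system in any trivialization. Evaluating the second equation of \eqref{arc} on $\eta$ gives $2\sigma=\mu\,\alpha(\eta)$. Since $|\sigma|=|tG|^{1/2}$, we obtain
\[
\lambda(\partial_t)=\frac{\sigma^2}{t\mu}=\frac{\sigma\,\alpha(\eta)}{2t}=O(|t|^{-1/2}).
\]
So these branches always satisfy the bound.

\emph{Case 2: $z_*=0$.} We trivialize $M$ near $0$ so that $G=1$. With $\nu=\mu/2\sigma$, the equations \eqref{arc} become
\[
\sigma^2=t,\qquad d\sigma=\nu\,\alpha .
\]
Since $0$ is a node, $z\mapsto d\sigma(z)\in V$ is a local isomorphism at $0$. The solutions of the second equation therefore form a smooth curve $z=c(\nu)=\nu\,q_\sigma^{-1}\alpha+O(\nu^2)$, on which
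\[
\sigma(c(\nu))=\tfrac12Q_\sigma(\alpha)\,\nu^2+O(\nu^3).
\]
Here $q_\sigma$ and $Q_\sigma$ are computed in the chosen trivialization, which only rescales them. If $\sigma\circ c$ vanishes identically, then $Q_\sigma(\alpha)=0$ and no arc tends to $0$. Otherwise let $j\ge2$ be the order of $\sigma\circ c$. The arcs tending to $0$ are then the $2j$ solutions of $\sigma(c(\nu))^2=t$. They satisfy $|\nu|\asymp|t|^{1/2j}$, and so
\[
|\lambda(\partial_t)|=\frac1{|2\sigma\nu|}\asymp|t|^{-\frac12-\frac1{2j}} .
\]
If $Q_\sigma(\alpha)\ne0$, then $j=2$ and the growth is $|t|^{-3/4}$, which violates the bound. If $Q_\sigma(\alpha)=0$, then $j\ge3$ and the growth is $O(|t|^{-2/3})$.
\end{proof}

The forms $Q_\sigma$ are nondegenerate. The next lemma shows that this is no restriction. We state it over a base for use in \S 6.

\begin{lem}\label{equations}
Let $S$ be an affine variety, let $\xi_0\in S$, and let $\cZ\subset\PP^k\times S$ be a closed subscheme. There are a vector space $V$ of dimension at least two and a closed embedding $\cZ\subset\PP(V)\times S$ over $S$ with the following property. As a set, $\cZ$ is the common zero locus of quadratic forms $Q_1,\dots,Q_r$ on $V$ with coefficients in $\cO(S)$, whose values at $\xi_0$ are nondegenerate and pairwise nonproportional.
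\end{lem}

\begin{proof}
After a Veronese embedding, $\cZ\subset\PP(V_0)\times S$ is the zero set of quadratic forms $Q'_1,\dots,Q'_p$. Put $V=V_0\oplus V_0^*$, and pull the $Q'_j$ back to $V$. Let $J$ be the space of constant quadratic forms on $V$ which vanish on $V_0$. It has dimension at least two, its common zero set is $V_0$, and it contains the nondegenerate form given by the duality pairing. Let $r=p+\dim J$, and choose general $\Phi_1,\dots,\Phi_r\in J$. We take $Q_j=Q_j'+\Phi_j$ for $j\le p$, and $Q_j=\Phi_j$ for $j>p$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $Z$ be a reduced projective scheme and let $d\ge2$. There are an embedding $Z\subset\PP(V)$, with punctured affine cone $C\subset V\setminus\{0\}$, an integer $n$, a simply connected smooth projective variety $X$ of dimension $d$ with $K_X$ ample, and a $\Gm$-equivariant open and closed immersion
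\[
C\hookrightarrow\sA^n_X\setminus\{0\}
\]
whose image consists of integral spectral data. In particular, $Z$ is isomorphic to a union of connected components of $\PP\sA_X^n$.
\end{thm}

\begin{proof}
By Lemma \ref{equations}, we can write $Z\subset\PP(V)$ as the zero set of nondegenerate, pairwise nonproportional quadratic forms $Q_1,\dots,Q_r$. Choose an abelian variety $A$ of dimension $\dim V$ and an isomorphism $V\cong H^0(A,\Omega_A)$, and take $M,L,\PP,D,U,n$ as in \S 4. The image of $\cN$ under \eqref{hessian} is a dense open subset of $S^2V$, and ${\rm GL}(V)$ acts transitively on nondegenerate forms. So for a general choice of the isomorphism we have
\[
Q_j=Q_{\sigma_j}\quad\text{with }\sigma_j\in\cN,\qquad j=1,\dots,r .
\]
The points $p_j=[\sigma_j^2]$ are distinct, because the $Q_j$ are pairwise nonproportional. Let $p_0$ be a smooth point of $D$ which corresponds to a reduced divisor.

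We blow up $p_0,\dots,p_r$, and then take a log resolution $Y\to\PP$ of the preimage of $D$ which is an isomorphism over $U$. Let $F_0,\dots,F_r\subset Y$ be the strict transforms of the exceptional divisors of the points. We define an orbifold $\cY$ by giving the components of $Y\setminus U$ the multiplicities
\begin{equation}\label{multiplicities}
m=\begin{cases}
2&\text{on the strict transform of }D,\\
3&\text{on }F_1,\dots,F_r,\\
2n+1&\text{on all other components, including }F_0.
\end{cases}
\end{equation}
Then $\sB^n_{\cY}$ is a linear subspace of $\sB_D$.

Let $\alpha\ne0$. The datum $a(\alpha)$ is $2$-regular along $D$ by Lemma \ref{alongD}, and it is $(2n+1)$-regular along every divisor by Lemma \ref{criterion}. By Proposition \ref{quadric}, it is $3$-regular along $F_j$, $j\geq1$, if and only if $Q_j(\alpha)=0$. Therefore
\[
\sA^n_{\cY}\cap a(V\setminus\{0\})=a(C).
\]
By Proposition \ref{isolated}, $a$ maps $C$ isomorphically onto $a(C)$, and $a(C)$ is closed in $\sA^n_{\cY}\setminus\{0\}$. The multiplicity free locus of $\sA^n_{\cY}$ is open, and by Lemma \ref{closed} it is contained in $\sL$. Since $a(V\setminus\{0\})$ is open in $\sL$, the set $a(C)$ is also open in $\sA^n_{\cY}$.

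As $\PP$ is simply connected and $D$ is irreducible, $\pi_1(U)$ is generated by the conjugates of a meridian $\delta$ of $D$. A meridian of $F_0$ is conjugate to $\delta$, because $p_0$ is a smooth point of $D$. In $\pi_1(\cY)$ we thus have $\delta^2=\delta^{2n+1}=1$, so $\pi_1(\cY)$ is trivial.

Theorem \ref{realize}, applied to $\cY$, now gives the variety $X$.
\end{proof}

\begin{cor}\label{image}
Every connected reduced projective scheme is a connected component of $({\rm Im}\,h_X\setminus\{0\})/\Gm$, for some rank and some simply connected smooth projective surface $X$. In particular:
\begin{enumerate}
\item[(i)] ${\rm Im}\,h_X$ can have an irreducible component which is not unirational;
\item[(ii)] every germ of a reduced scheme of finite type, multiplied by the germ of a line, occurs as a germ of ${\rm Im}\,h_X$.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorems \ref{SS} and \ref{main}. For (i), let $Z$ be a curve of positive genus. For (ii), let $Z$ be the projective closure of an affine representative of the germ.
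\end{proof}

Fix a polarization of $X$, and let $\mathcal{M}_X(P)$ be the moduli space of semistable torsion free Higgs sheaves of rank $n$ with Hilbert polynomial $P$. It is quasi-projective, and its Hitchin morphism is proper \cite[Theorem 6.11]{Sim94}.

\begin{cor}\label{moduli}
In Theorem \ref{main}, let $d=2$ and let $Z$ be irreducible. For every polarization of $X$, there are a polynomial $P$ and an irreducible component of $\mathcal{M}_X(P)$ whose general point is a stable Higgs bundle and whose image under the Hitchin morphism is exactly $C\cup\{0\}$.
\end{cor}

\begin{proof}
A Higgs bundle with integral spectral datum has no Higgs subsheaf of intermediate rank, so it is stable. By Theorem \ref{SS}, $C$ is covered by the images of the open subsets of stable Higgs bundles in the spaces $\mathcal{M}_X(P)$. These have countably many irreducible components in all. Since $\CC$ is uncountable, the image of one such component contains a dense subset of $C$. By properness, the image of its closure is an irreducible closed subset of $\sA_X$ containing $C\cup\{0\}$. But $C\cup\{0\}$ is an irreducible component of $\sA_X$, so the two sets are equal.
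\end{proof}

\section{Variation of the space of spectral data}

In this section we run the same construction with parameters.

\begin{thm}\label{family}
Let $\cZ\to S$ be a projective morphism to a variety, let $\xi_0\in S$ and let $d\ge2$. After replacing $S$ by a Zariski neighborhood of $\xi_0$, there are an integer $n$ and a smooth projective morphism $\mathcal{X}\to S$ with the following properties. Each fiber $X_\xi$ is simply connected of dimension $d$ with ample canonical bundle, and $(\cZ_\xi)_{\rm red}$ is isomorphic to a union of connected components of $\PP\sA^n_{X_\xi}$.
\end{thm}

\begin{proof}
We shrink $S$ around $\xi_0$ whenever necessary. Take $V$ and $Q_1(\xi),\dots,Q_r(\xi)$ as in Lemma \ref{equations}, and take $A,M,L,\PP,D,U,n,p_0$ as in the proof of Theorem \ref{main}.

\emph{Step 1. A family of orbifolds.}
Fix a log resolution $Y_0\to\PP$ of $D$ which is an isomorphism over $U$ and dominates the blow-up of $p_0$. Let $\sigma$ be the generic point of $\cN$. Over the function field of $\cN$, we principalize the pullback to $Y_0$ of the ideal of the point $[\sigma^2]$. We do so by blow-ups with centers over that point, keeping the preimage of $D$ a simple normal crossing divisor. Now we spread out and shrink $\cN$. The result is a smooth projective family of modifications $Y_\sigma\to Y_0$, $\sigma\in\cN$, each an isomorphism away from the fiber over $[\sigma^2]$. The complement of $U$ is a relative simple normal crossing divisor, and one of its components restricts to $F_\sigma$ on every fiber.

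As before, for a general isomorphism $V\cong H^0(A,\Omega_A)$ each $Q_j(\xi_0)$ comes from a point of $\cN$. Since \eqref{hessian} is linear and surjective, these points extend to morphisms $\sigma_j:S\to\cN$ with $Q_{\sigma_j(\xi)}=Q_j(\xi)$. The $r$ points $[\sigma_j(\xi)^2]$ are distinct for $\xi$ near $\xi_0$. Hence the varieties
\[
Y_\xi=Y_{\sigma_1(\xi)}\times_{Y_0}\dots\times_{Y_0}Y_{\sigma_r(\xi)}
\]
form a smooth projective family with relative simple normal crossing boundary. With the multiplicities \eqref{multiplicities} we obtain a smooth family of orbifolds $\cY_\xi$. By the proof of Theorem \ref{main}, each $\cY_\xi$ is simply connected, and $(\cZ_\xi)_{\rm red}$ is open and closed in $\PP\sA^n_{\cY_\xi}$.

\emph{Step 2. Slicing.}
All the spaces $\sB^n_{\cY_\xi}$ lie in $\sB_D$. So in the proof of Theorem \ref{realize} we can use one space $\cP$ for all $\xi$. We take the span of the test functions of all truncations $(b_1,\dots,b_k)$ of elements $b\in\sB_D$, together with the functions $(v_1,v_2)\mapsto b_i(v_1)$.

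The projective bundle in Step 1 of that proof exists over $S$. Its coarse space is projective over $S$, and in characteristic zero the coarse space and direct images to it commute with base change. We choose the successive hypersurfaces on the fiber over $\xi_0$, using a relatively very ample $H$. We take their degrees large enough that they extend over $S$. This gives a chain of families $\cW_\xi$ which are smooth near $\xi_0$. The last of them avoids the locus with nontrivial stabilizer, and we call it $\mathcal{X}\to S$.

Property (b) was deduced from the vanishing of finitely many cohomology groups of the form $H^i(\cW_\xi,S^k\Omega_{\cW_\xi}(-lH))$. By semicontinuity these vanish near $\xi_0$. Property (c) for $X_{\xi_0}$ is witnessed by finitely many pairs of tangent vectors. They extend \'etale locally over $S$, so (c) holds near $\xi_0$. Hence $\sA^n_{X_\xi}\cong\sA^n_{\cY_\xi}$ for all $\xi$ near $\xi_0$. Finally, ampleness of the canonical bundle is an open condition, and the fibers of $\mathcal{X}\to S$ are diffeomorphic to the simply connected variety $X_{\xi_0}$.
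\end{proof}

\begin{cor}
There are smooth projective families of simply connected surfaces $X_\xi$ over a smooth connected curve, and ranks $n$, with either of the following properties.
\begin{enumerate}
\item[(i)] The spaces $\PP\sA^n_{X_\xi}$ fall into uncountably many isomorphism classes.
\item[(ii)] One fiber carries an integral spectral datum which is not a limit of spectral data on the other fibers.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), let $\cZ\to S$ be a nonisotrivial family of smooth curves. Each $\PP\sA^n_{X_\xi}$ has only finitely many connected components, while the $\cZ_\xi$ have uncountably many isomorphism types.

For (ii), let $\cZ$ be a single point $[\alpha]$ over $\xi_0$. Suppose that spectral data on fibers $X_{\xi_k}$, with $\xi_k\ne\xi_0$, converge to the pullback of $a(\alpha)$. They come from elements $b^{(k)}\in\sA^n_{\cY_{\xi_k}}\subset\sB_D$. By (c) and our choice of $\cP$, an element of $\sB_D$ is determined by its values on finitely many vectors tangent to $X_{\xi_0}$, and these vectors move continuously to the nearby fibers. So $b^{(k)}$ converges to $a(\alpha)$ in $\sB_D$. For large $k$ it is multiplicity free, and so it lies in $\sL$ by Lemma \ref{closed}. Proposition \ref{isolated} then gives $b^{(k)}=a(\alpha_k)$ for large $k$, and Proposition \ref{quadric} gives $[\alpha_k]\in\cZ_{\xi_k}$. This is impossible, since $\cZ_{\xi_k}$ is empty.
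\end{proof}

\end{document}
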